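# Analog vacuum decay from the exact many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled Bose gases are being developed as laboratory models of relativistic vacuum decay. Their quantum equivalence to a Klein-Gordon field has been established for small Gaussian fluctuations, but bubbles nucleate from exponentially rare large ones. We extend the equivalence to these rare fluctuations, using the full time-averaged many-body Hamiltonian of the 1D mixture at large density and weak Rabi coupling. We construct a false vacuum state whose power spectrum tends to the known Bogoliubov result. We prove, by matching upper and lower bounds, that its non-Gaussian tails have the relativistic tunneling exponent all the way through the barrier. Its decay probability after time $t$ is at most $t^2\mathrm e^{-B[1-o(1)]}$, where $B$ is Coleman's exponent. No thin-wall approximation, UV cutoff or fitted parameter is used. Nonrelativistic short-distance modes therefore cannot speed up the decay at leading exponential order.

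## I. Introduction

A quantum field trapped in a false vacuum escapes by forming a bubble of the stable phase. Instanton theory gives a rate $\Gamma\sim\mathrm e^{-B}$ for this process, with $B$ the action of a Euclidean bounce [2]. Cold atoms offer a way to test this prediction, since the relative phase of two condensates with a modulated coupling obeys a Klein-Gordon equation with a metastable potential [3,4].

Jenkins *et al.* [1] took this analogy to the quantum level. They expanded the Hamiltonian to second order about the false vacuum and found a relativistic fluctuation spectrum on large scales. That result has since been extended to asymmetric mixtures [5], and vacuum fluctuations have been imaged in an unmodulated planar mixture [6].

The decay rate, however, is set by fluctuations far outside the reach of a quadratic expansion. Here the available tools have been Euclidean saddle points [7,8] and truncated Wigner simulations [9], and they disagree. The simulations of Ref. [1] give a slope for $\log\Gamma$ against density that differs from the instanton value. Renormalization and excess small-scale power were suggested as causes, and Ref. [8] lists the effect of the small-scale modes as an open problem. For a pure Klein-Gordon field, a renormalized potential with one fitted parameter reproduces the simulated rates [10], while other studies question whether such simulations describe tunneling [11].

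Here we determine the tunneling exponent directly from the many-body Schrödinger equation, and show that it is the relativistic one. The closest rigorous results that we know of concern other systems. Yin, Surace and Lucas [12] bound false vacuum lifetimes in spin lattices, obtaining the expected scaling of the exponent but not its coefficient. Aida [13] studies tunneling in relativistic $P(\phi)_2$ theories using an infinite-dimensional Agmon distance. We use Agmon's weighted estimates [14], the de Finetti approach to mean-field limits [15], the excitation map of Ref. [16], and an entropy argument in the spirit of Ref. [17]. The difficulty particular to the analog is that its Hamiltonian contains neither a relativistic field nor a kinetic term for one. Both must be extracted from atomic collisions.

We set up the model in Sec. II and state our results in Sec. III. Section IV bounds the tails and the decay probability from above, and Sec. V gives the matching lower bound on the tails. In Sec. VI we identify the exponent with the $O(2)$ bounce action, before concluding in Sec. VII.

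## II. The analog system

We consider $N=2nL$ atoms of mass $m$ on a ring of length $L$. They have two internal states, with equal intraspecies couplings $g$ and an interspecies coupling $|g_{12}|<g$. (Reference [1] takes $g_{12}=0$.) We set $\hbar=m=(g-g_{12})n=1$, so that $n$ becomes the number $\bar n$ of atoms of each species per healing length. We also write $\gamma=(g+g_{12})/(g-g_{12})$.

Let $\rho=\psi^\dagger\psi$ and $S_j=\psi^\dagger\sigma_j\psi$. The drive is $-\nu(t)\int S_x\,\mathrm dx$, with $\nu=\epsilon+\lambda\omega\sqrt{\epsilon/2}\cos\omega t$ and $\lambda>1$. Its time average gives [1,5]

$$
H=\int\mathrm dx\Big[\tfrac12\partial_x\psi^\dagger\partial_x\psi-\epsilon S_x+\frac1{4\bar n}:\!\gamma\rho^2+(1-\eta)S_z^2+\eta S_y^2\!:\Big],\qquad\eta=\epsilon\lambda^2 . \tag{1}
$$

We take Eq. (1) as the definition of the model.

It is useful to label atoms by the false and true vacuum spinors, $a=(\psi_1-\psi_2)/\sqrt2$ and $b=\mathrm i(\psi_1+\psi_2)/\sqrt2$. Then

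$$
S_x=b^\dagger b-a^\dagger a,\qquad S_y=-(a^\dagger b+b^\dagger a),\qquad S_z=\mathrm i(b^\dagger a-a^\dagger b).
$$

We rescale position to $y=2\sqrt\epsilon\,x$, so the ring has length $\Lambda=2\sqrt\epsilon L$ and $N=\bar n\Lambda/\sqrt\epsilon$. Up to a constant, the first-quantized Hamiltonian is

$$
H=-2\epsilon\sum_i(\partial_i^2+\beta_i)+\frac\Lambda N\sum_{i<j}\delta(y_i-y_j)\big[\gamma+|\beta_i-\beta_j|-(1-2\eta)X_{ij}\big]. \tag{2}
$$

Here $\beta_i$ is 1 for a $b$ atom and 0 for an $a$ atom. The operator $X_{ij}$ exchanges $aa\leftrightarrow bb$ and annihilates mixed pairs. The parity of $N_b=\sum_i\beta_i$ is conserved, and we work with even $N_b$ throughout.

The relativistic field is $\varphi=\varphi_0(\phi_1-\phi_2)$, where $\phi_i$ are the condensate phases and $\varphi_0^2=\bar n/2$. In terms of $\chi=\pi-\varphi/\varphi_0$, the Klein-Gordon theory of Ref. [1] has Euclidean action $\frac{\bar n}2\int\mathrm d\tau\,(\frac12\|\partial_\tau\chi\|^2+\mathcal E[\chi])$, with

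$$
\mathcal E[\chi]=\int\mathrm dy\,\big[\tfrac12\chi'^2+V(\chi)\big],\qquad V=2u\big[\lambda^2(1-u)-1\big],\qquad u=\sin^2\frac\chi2 . \tag{3}
$$

Unmarked norms are $L^2$ norms. The variable $u$ is the local fraction of $b$ atoms. Since $u$ determines $\chi$ only up to reflections, we fold $\chi$ into $[0,\pi]$, which leaves the action unchanged.

The WKB prediction [2,18] for the probability of a profile $\chi$ is $\mathrm e^{-\bar nd(\chi)}$, where

$$
d(\chi)=\inf\int\mathrm ds\,\sqrt{2\mathcal E_+[\chi_s]}\;\|\partial_s\chi_s\|,\qquad\mathcal E_+=\max(\mathcal E,0). \tag{4}
$$

The infimum is over piecewise $C^1$ paths in $H^1$ from $0$ to $\chi$. Coleman's exponent on the ring is the least cost of crossing the barrier,

$$
B=\bar n\mathcal A,\qquad\mathcal A=\inf\{d(\chi):\chi\ne0,\ \mathcal E[\chi]\le0\}. \tag{5}
$$

It is positive, because $\mathcal E\ge c\|\chi\|^2$ when $\|\chi\|$ is small. Here and below, $c$ and $C$ are positive constants independent of $N$.

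## III. Quantum fluctuations beyond the Gaussian regime

To compare the atoms with Eq. (4), we use an image of the $b$ atoms at finite resolution,

$$
M(y)=\frac\Lambda N\sum_i\beta_i\,h(y-y_i). \tag{6}
$$

Here $h$ is a Fejér kernel, which is a nonnegative trigonometric polynomial with unit integral. A classical profile $\chi$ has image $h*u$. For small fluctuations we use $\hat\varphi=\varphi_0S_y/2\bar n$, which agrees at linear order with the field fluctuation of Ref. [1].

**Theorem.** *Fix $\lambda>1$, $\gamma>0$, $\Lambda>0$, a tolerance $\delta>0$ and a gradient bound $R$. There are a kernel $h$ and an $\epsilon_0>0$ such that, for each $\epsilon<\epsilon_0$, there are normalized $N$-atom states $\Omega$ with the following properties as $\bar n\to\infty$.*

*(i) The state tends in norm to the Bogoliubov false vacuum. For each wavenumber $k$ conjugate to $x$,*

$$
\langle\hat\varphi_k^\dagger\hat\varphi_k\rangle\to\frac14\sqrt{\frac{k^2+4-4\epsilon(\lambda^2+1)}{k^2+4\epsilon(\lambda^2-1)}} . \tag{7}
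$$

*(ii) Let $\|\chi'\|\le R$ and $d(\chi)\le\mathcal A-\delta$. For each sufficiently small $\vartheta>0$, and all large enough $\bar n$,*

$$
\mathrm e^{-\bar n[d(\chi)+\delta]}\le\Pr\big(\|M-h*u\|_\infty\le\vartheta\big)\le\mathrm e^{-\bar n[d(\chi)-\delta]} . \tag{8}
$$

*(iii) For all large enough $\bar n$ and all times $t$,*

$$
1-\big|\langle\Omega|\mathrm e^{-\mathrm iHt}|\Omega\rangle\big|^2\le t^2\,\mathrm e^{-\bar n(\mathcal A-\delta)} . \tag{9}
$$

*Moreover, if $s_{\rm b}$ is the dimensionless action of the $O(2)$ bounce, then*

$$
\lim_{\Lambda\to\infty}\mathcal A=\tfrac12s_{\rm b}\ge\pi(\lambda^2-1). \tag{10}
$$

Equation (7) is the spectrum of Ref. [1], now obtained from the interacting Hamiltonian. The main new statements are (ii) and (iii). For small amplitudes, $d(\chi)\simeq\frac12\int\chi\,(\lambda^2-1-\partial_y^2)^{1/2}\chi$, which gives the Gaussian distribution with Klein-Gordon spectrum $1/2\omega_k$. Equation (8) continues this agreement to nonlinear profiles, up to the far side of the barrier.

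Since $\|\hat\varphi_k\|^2\le CN$, Eq. (9) implies that the spectrum (7) persists for times up to $\mathrm e^{\bar n(\mathcal A-2\delta)/2}$. By (i), the Gaussian initial state of Ref. [1] also survives this long, with probability tending to one.

Below we assume without loss of generality that $\delta<\mathcal A/3$ and $R^2\ge4\Lambda$. We prove the theorem with $3\delta$ in place of $\delta$.

## IV. Upper bounds on tunneling

Our strategy is to find an exponentially growing function of the image that can multiply $\Omega$ without appreciably changing its norm. We first build this function in the relativistic theory, and then transfer it to the atoms.

### A. Constructing the weight

The image lies in a finite-dimensional space of trigonometric polynomials. For a smooth function $F$ on this space, we write $q_M(y)=\mathrm dF(M)[h(\cdot-y)]$. If $M=h*u$, the gradient of $F$ with respect to $\chi$ is then $\frac12q_M\sin\chi$.

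We will choose $h$, a constant $\varrho<1$, and a smooth, compactly supported $F\ge0$ that vanishes near $M=0$. They will satisfy, for $M=h*u$,

$$
\tfrac18\int q_M^2\sin^2\chi\,\mathrm dy\le\varrho\,\mathcal E_+[\chi]\quad\text{for all }\chi, \tag{11}
$$

$$
F(M)\ge\min\{d(\chi),\mathcal A\}-\delta\quad\text{if }\|\chi'\|\le R. \tag{12}
$$

We begin with two properties of $d$. Joining two profiles by a straight segment shows that $d$ is Lipschitz in $L^2$ on any set where $\|\chi'\|$ is bounded. Also, for each small $\iota>0$ there is an $e_1>0$ such that

$$
\iota<d(\chi)<\mathcal A-\iota\quad\Longrightarrow\quad\mathcal E[\chi]>e_1. \tag{13}
$$

If not, a sequence of counterexamples with $e_1\to0$ would be bounded in $H^1$. It would have a uniform limit point with $\mathcal E\le0$ and $\iota\le d\le\mathcal A-\iota$, contradicting Eq. (5).

Next we reconstruct a field from an image. For small $\alpha>0$ and $-\alpha/2<M<1+\alpha/2$, define $\theta_M\in(0,\pi)$ by

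$$
\sin^2(\theta_M/2)=\alpha+(1-2\alpha)M .
$$

When $M=h*u$, a variation of $\chi$ gives $\sin\theta\,\delta\theta=(1-2\alpha)\,h*(\sin\chi\,\delta\chi)$. Concavity of $4u(1-u)=\sin^2\chi$ gives $\sin^2\theta\ge(1-2\alpha)\,h*\sin^2\chi$. The Cauchy-Schwarz inequality then yields $(\delta\theta)^2\le h*(\delta\chi)^2$, and so

$$
\|\delta\theta\|\le\|\delta\chi\|,\qquad\|\theta'\|\le\|\chi'\|. \tag{14}
$$

Imaging therefore increases neither speeds nor gradient energies.

As $h$ narrows and $\alpha\to0$, we have $\|\sin^2(\theta/2)-u\|_\infty\le o(1)(1+\|\chi'\|)$, uniformly in $\chi$. Also, $V$ is Lipschitz in $u$, and $\|\chi'\|^2\le2\mathcal E+4\Lambda$. Setting $e_0=\iota e_1$, we can thus fix $h$ and $\alpha$ so that

$$
\mathcal E[\theta]-\tfrac12e_0\le(1+\iota)\,\mathcal E_+[\chi]\ \text{ for all }\chi,\qquad|d(\theta)-d(\chi)|\le\iota\ \text{ if }\|\chi'\|\le R. \tag{15}
$$

Let $G(M)$ be the distance from $0$ to $M$, within the set where $\theta_M$ is defined, for the line element $[2(\mathcal E[\theta_M]-e_0)_+]^{1/2}\|\mathrm d\theta_M\|$. This function is locally Lipschitz, and by Eq. (15) it vanishes near $M=0$. Wherever $\iota<d(\theta_M)<\mathcal A-\iota$, Eq. (13) shows that this line element is at least $\sqrt{1-\iota}$ times that of Eq. (4). Since $d(\theta_0)\le\iota$, it follows that

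$$
G(M)\ge\sqrt{1-\iota}\,\big[\min\{d(\theta_M),\mathcal A-\iota\}-\iota\big].
$$

We mollify $G$ on a small scale. On the compact set $0\le M\le1$, uniform continuity ensures that the result $\tilde G$ obeys $\tilde G\ge G-\iota$ and

$$
|\mathrm d\tilde G|\le[2(\mathcal E[\theta_M]-e_0/2)_+]^{1/2}\,\|\mathrm d\theta_M\| .
$$

We take $F=(1-\iota)\tilde G$ near this set and cut it off smoothly outside. Equations (14) and (15) give Eq. (11) with $\varrho=(1-\iota)^2(1+\iota)$, and they give Eq. (12) once $\iota$ is small enough. Integrating Eq. (11) along a path also shows that $F(h*u)\le d(\chi)$.

Finally, we close off the exit from the barrier. Let $\Phi(M)\ge0$ be a smooth function of $F(M)$ that vanishes for $F\le\mathcal A-2\delta$ and equals $2\Lambda+1$ for $F\ge\mathcal A-\delta$. Then

$$
\mathcal E[\chi]+\Phi(M)-\tfrac18\int q_M^2\sin^2\chi\,\mathrm dy>0\qquad\text{for all }\chi\ne0. \tag{16}
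$$

If $\mathcal E>0$, this follows from Eq. (11). If $\mathcal E\le0$, the integral vanishes and $\|\chi'\|\le R$. Equation (12) then gives $\Phi=2\Lambda+1$, while $\mathcal E\ge-2\Lambda$.

### B. Decay probability

We define $\Omega$ as the ground state of

$$
H_\Phi=H+\bar n\sqrt\epsilon\,\Phi(M)
$$

in the even sector, and call its energy $E$. The extra term serves only to define the initial state; time evolution is always under $H$.

For $\eta<1/2$, the pair-flip terms in Eq. (2) are negative and connect all even label configurations. The standard Perron-Frobenius argument therefore makes $\Omega$ unique, symmetric, continuous and strictly positive. Using the uniform all-$a$ state as a trial state gives $E\le\gamma N/2$.

Let $W=\bar nF(M)/2$. Testing the eigenvalue equation against $\mathrm e^{2W}\Omega$ gives Agmon's identity,

$$
\langle\mathrm e^W\Omega|H_\Phi^W-E|\mathrm e^W\Omega\rangle=0. \tag{17}
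$$

The operator $H_\Phi^W$ is obtained from $H_\Phi$ by subtracting $2\epsilon\sum_i(\partial_iW)^2$, and multiplying each $X_{ij}$ by the hyperbolic cosine of the change in $W$ under the flip. From Eq. (6), $\partial_iW=\frac12\sqrt\epsilon\,\beta_iq_M'(y_i)$. A flip at position $y$ changes $W$ by $\pm\sqrt\epsilon\,q_M(y)+O(1/N)$.

Consider a condensate wavefunction $(a,b)$ with $r=|a|^2+|b|^2$ of unit ring average, and put $M=h*|b|^2$. The corresponding mean-field energy per atom of $H_\Phi^W$ is

$$
\begin{aligned}
e^W=\frac{\epsilon\Phi}\Lambda+\int\frac{\mathrm dy}\Lambda\Big[&2\epsilon\big(|a'|^2+|b'|^2-|b|^2\big)+\frac\gamma2r^2+|a|^2|b|^2\\
&-(1-2\eta)\cosh(\sqrt\epsilon\,q_M)\,\mathrm{Re}(\bar a^2b^2)-\frac{\epsilon^2}2q_M'^2|b|^2\Big].
\end{aligned} \tag{18}
$$

We claim that, for small $\epsilon$, its only minimizer up to a phase is the false vacuum $(1,0)$, where $e^W=\gamma/2$.

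Replacing $a$ and $b$ by their moduli does not raise $e^W$, so we take them to be nonnegative. Since $q_M$ and $q_M'$ are uniformly bounded,

$$
\frac\Lambda\epsilon\Big(e^W-\frac\gamma2\Big)=\Phi+\int\mathrm dy\Big[2a'^2+2b'^2+\frac\gamma{2\epsilon}(r-1)^2+\big(2\lambda^2-\tfrac12q_M^2\big)a^2b^2-2b^2+O(\epsilon)(1+r^2)\Big]. \tag{19}
$$

Suppose that this is nonpositive for a sequence of wavefunctions other than the false vacuum, with $\epsilon\to0$. The $(r-1)^2$ term controls all the negative terms, so the sequence is bounded in $H^1$ and $r\to1$ in $L^2$. A subsequence converges uniformly to some $(\cos\frac\chi2,\sin\frac\chi2)$. By lower semicontinuity, the left side of Eq. (16) is nonpositive for this $\chi$, which forces $\chi=0$.

Far along the subsequence we therefore have $q_M=\Phi=0$, and the $O(\epsilon)$ remainder is absent. The terms left in Eq. (19) are two gradient terms, the $(r-1)^2$ term, and $2b^2(\lambda^2a^2-1)\ge cb^2$. They vanish together only at the false vacuum. This contradiction proves the claim.

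The relativistic kinetic energy appears in Eq. (19) as the $q_M^2$ term. It comes entirely from pair flips, while the kinetic energy of the atoms supplies the gradient term $\frac12\chi'^2$.

We now fix such an $\epsilon$. Appendix A shows that any sequence of states with $\langle H_\Phi^W\rangle\le\gamma N/2+o(N)$ condenses into the minimizer, so that $M\to0$ in probability. By Eq. (17), this applies to $\mathrm e^W\Omega/\|\mathrm e^W\Omega\|$. But $W=0$ near $M=0$, so a fraction $1-o(1)$ of $\|\mathrm e^W\Omega\|^2$ is bounded by $\|\Omega\|^2=1$. For large $\bar n$ we conclude that

$$
\|\mathrm e^{\bar nF(M)/2}\,\Omega\|\le2. \tag{20}
$$

The upper bound in Eq. (8) follows from Eqs. (12) and (20) and the continuity of $F$. Since $\Phi$ is supported where $F\ge\mathcal A-2\delta$, we also have

$$
\|\mathrm e^{-\mathrm iHt}\Omega-\mathrm e^{-\mathrm iEt}\Omega\|\le|t|\,\|(H-E)\Omega\|=|t|\,\bar n\sqrt\epsilon\,\|\Phi\Omega\|\le C\bar n|t|\,\mathrm e^{-\bar n(\mathcal A-2\delta)/2}.
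$$

Squaring proves Eq. (9). Part (i) of the theorem is proved in Appendix B.

## V. Lower bound on the tails

We now show that large fluctuations are no rarer than Eq. (4) predicts. To do so, we follow the logarithm of $\Omega$ along a path of product states.

For a nonnegative trial state $\Psi$, let $f=\log(\Omega/\Psi)$. A superscript $ij$ will mean that atoms $i$ and $j$ are flipped from $a$ to $b$. Testing the eigenvalue equation against $\Psi^2/\Omega$, and using $2\cosh z-2\ge z^2$, gives

$$
\langle\Psi|H_\Phi-E|\Psi\rangle\ge2\epsilon\sum_i\int\Psi^2(\partial_if)^2+\frac\Lambda N(1-2\eta)\sum_{i<j}\int_{y_i=y_j,\ aa}\Psi\Psi^{ij}(f^{ij}-f)^2 . \tag{21}
$$

The integrals include sums over labels, and we omit configurations where $\Psi$ or $\Psi^{ij}$ vanishes.

Take a smooth profile $\chi$ with values in $(0,\pi)$ and with $\Phi(h*u)=0$. Let $\Psi$ be the normalized even part of $(\cos\frac\chi2,\sin\frac\chi2)^{\otimes N}$, and let $\mathbb E$ denote averages with respect to $\Psi^2$. Appendix B gives $E=\gamma N/2+O(1)$. By Eq. (18) with $W=0$, the left side of Eq. (21) is then $(N\epsilon/\Lambda)\,\mathcal E[\chi]+o(N)$.

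Define $\Delta(y)$ as the average of $f^{12}-f$ over atoms $3,\dots,N$, with the first two atoms at $y$. Jensen's inequality bounds the last term of Eq. (21) from below by $[1-o(1)](N/8\Lambda)(1-2\eta)\int\Delta^2\sin^2\chi\,\mathrm dy$. Hence

$$
\mathbb E(\partial_1f)^2\le C,\qquad\int\Delta^2\sin^2\chi\,\mathrm dy\le\frac{8\epsilon\,\mathcal E[\chi]}{1-2\eta}+o(1). \tag{22}
$$

Now let $\chi$ vary along a path of such profiles, with a dot denoting $\partial_s$, and set $J(s)=\mathbb Ef$. Appendix C establishes three estimates, the first two uniformly along the path:

$$
\mathrm{Var}f\le CN, \tag{23}
$$

$$
\dot J=\frac N{2\Lambda}\int\dot u\,\Delta\,\mathrm dy+o(N), \tag{24}
$$

$$
J\ge-CN\chi_0-o(N)\quad\text{if }\chi\text{ is a small constant }\chi_0. \tag{25}
$$

The constant in Eq. (25) does not depend on $\chi_0$. Inserting $\dot u=\frac12\dot\chi\sin\chi$ into Eq. (24), and using Cauchy-Schwarz with Eq. (22), we obtain

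$$
|\dot J|\le\frac{\bar n}2\,\frac{\sqrt{2\mathcal E_+[\chi]}\,\|\dot\chi\|}{\sqrt{1-2\eta}}+o(N). \tag{26}
$$

Apart from the factor $\sqrt{1-2\eta}$, this is the relativistic line element.

Given a target profile with $d(\chi)\le\mathcal A-3\delta$, choose a nearly optimal path in Eq. (4). Smooth it in $y$, and apply the map $\chi_s\mapsto\chi_0+(1-2\chi_0/\pi)\chi_s$. These operations change its length and its endpoint by arbitrarily little. Because $F\le d$, the function $\Phi$ vanishes along the whole new path, and we may integrate Eq. (26) starting from Eq. (25).

At the endpoint, the event in Eq. (8) has $\Psi^2$-probability tending to one, by the law of large numbers. By Eq. (23), so does the event $f\ge J-N^{3/4}$. Since $\Omega^2=\Psi^2\mathrm e^{2f}$, the probability in Eq. (8) is at least $\frac12\exp(2J-2N^{3/4})$. We let $N\to\infty$, then remove the smoothing and $\chi_0$, and finally optimize the path. This gives

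$$
\liminf_{\bar n\to\infty}\frac1{\bar n}\log\Pr\big(\|M-h*u\|_\infty\le\vartheta\big)\ge-\frac{d(\chi)}{\sqrt{1-2\epsilon\lambda^2}} . \tag{27}
$$

For small $\epsilon$, this is the lower bound in Eq. (8).

## VI. Connection to the bounce

It remains to prove Eq. (10). For a field $Y$ on the Euclidean plane, write $D[Y]=\frac12\int|\nabla Y|^2$ and $P[Y]=\int V(Y)$. We use the following result of Ref. [19], which applies because $V''(0)>0$ and $V$ is smooth, periodic and somewhere negative. The least action among nonzero finite-action solutions of the field equation is

$$
s_{\rm b}=\min\{D[Y]:Y\in H^1(\mathbb R^2),\ Y\ne0,\ P[Y]\le0\}. \tag{28}
$$

After a dilation, a minimizer is itself such a solution. By folding and rearrangement, we can take it to be radial and decreasing, with values in $[0,\pi]$. This is the $O(2)$ bounce.

The slices of the bounce obey $\frac12\|\partial_\tau\chi\|^2=\mathcal E$. Those with $\tau\le0$ therefore form a path of length $s_{\rm b}/2$ that ends at $\mathcal E=0$. For large $\Lambda$, restricting them to $|y|\le\Lambda/2$ lowers both the energy and the speed, so $\mathcal A\le s_{\rm b}/2$. Appendix D proves the reverse inequality as $\Lambda\to\infty$.

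For the explicit bound, note that $P\le0$ is equivalent to $(\lambda^2-1)\int u(1-u)\le\int u^2$. The sharp Sobolev inequality in the plane, followed by Cauchy-Schwarz, gives

$$
4\pi\int u^2\le\Big(\int|\nabla u|\Big)^2\le2D\int u(1-u).
$$

Thus $s_{\rm b}\ge2\pi(\lambda^2-1)$. This agrees with the thin-wall value $2\pi\lambda^2$ at large $\lambda$. For the choice $\lambda=\sqrt2$ in Ref. [1], it gives $B\ge\pi\bar n$ in the large-ring limit.

## VII. Summary and outlook

We have extended the quantum analogy between a Bose mixture and a relativistic field from Gaussian fluctuations to the fluctuations that nucleate bubbles. The false vacuum of the interacting gas has the relativistic tunneling exponent throughout the barrier, and its decay probability is suppressed by at least Coleman's exponent. The proof includes the total-density phonons and the free-particle modes at all wavenumbers.

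This constrains the discrepancy found in Ref. [1]. At large density and weak coupling, neither renormalization nor excess small-scale power can lower the coefficient of $\bar n$ in the decay exponent. A simulated slope that stayed below $\mathcal A$ in this limit would not describe the quantum evolution of this false vacuum. Corrections of order $o(\bar n)$ are not excluded, so there is no conflict with the renormalization effects seen at fixed fluctuation amplitude [10].

Our results have three main limitations. First, they are asymptotic, and we have not estimated how large $\bar n$ must be, so they do not give a numerical rate for $10\le\bar n\le50$. Second, although Eq. (8) is two-sided, Eq. (9) is only an upper bound; we have not proved a matching lower bound on the real-time decay probability. Third, we use the time-averaged Hamiltonian on a ring, which leaves aside Floquet instabilities [4] and edge nucleation [8]. Quantitative versions of Appendices A and B would be the natural next step toward a comparison with experiment.

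## Appendix A: Mean-field limit

Let $T=-\sum_i\partial_i^2$, and let $\mathcal N$ count the atoms outside the uniform $a$ mode. Consider normalized symmetric states with $\langle H_\Phi^W\rangle\le\gamma N/2+o(N)$. We show that $\langle\mathcal N\rangle/N\to0$. Since $0\le M\le C\mathcal N/N$, this also gives $M\to0$ in probability.

In 1D we have $\delta(y_1-y_2)\le-\iota\,\partial_2^2+C/\iota$ for every small $\iota>0$. Hence $\langle T\rangle\le CN$, and along a subsequence all reduced density matrices converge in trace norm. The quantum de Finetti theorem [15] states that their limits have the form $\int|\psi^{\otimes j}\rangle\langle\psi^{\otimes j}|\,\mathrm d\mu(\psi)$. Here $\mu$ is a single probability measure on normalized one-atom states.

Apart from the kinetic energy, $H_\Phi^W/N$ consists of terms acting on at most two atoms, multiplied by smooth functions of $M$ and $y_1$. We make three replacements in these terms.

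1. We omit atoms 1 and 2 from $M$, at a cost $O(1/N)$.
2. We replace $\delta$ by a smooth kernel $\delta_w$ of width $w$. This costs $O(\sqrt w)$, by the kinetic energy bound.
3. We approximate the functions of $M$ uniformly by polynomials, which is possible because $M$ is bounded and finite-dimensional.

Up to $O(1/N)$, each term is now a bounded operator on a fixed number of atoms, so its expectation converges. The kinetic energy is lower semicontinuous. Removing the approximations, we find $\int e^W\mathrm d\mu\le\gamma/2$. By Sec. IV B, $\mu$ is concentrated on the false vacuum, which proves the claim.

The same argument applies to $H_\Phi$ itself, because $e^0(a,b)\ge e^W(|a|,|b|)$. In particular, for every $\vartheta>0$, states supported on $\mathcal N\ge\vartheta N$ have

$$
\langle H_\Phi\rangle\ge\gamma N/2+c_\vartheta N \tag{A1}
$$

for large $N$, with $c_\vartheta>0$.

## Appendix B: Convergence to the Bogoliubov vacuum

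We follow the method of Ref. [16], identifying $N$-atom states with states of excitations by removing the atoms in the uniform $a$ mode. This gives $H=\gamma(N-1)/2+H_2+\mathcal R$, with

$$
\begin{aligned}
H_2={}&\sum_{p\ne0}\Big[(2\epsilon p^2+\gamma)\,a_p^\dagger a_p+\frac\gamma2\big(a_pa_{-p}+\text{h.c.}\big)\Big]\\
&+\sum_p\Big[(2\epsilon p^2+1-2\epsilon)\,b_p^\dagger b_p-\frac{1-2\eta}2\big(b_pb_{-p}+\text{h.c.}\big)\Big],
\end{aligned}
$$

where $p=k/2\sqrt\epsilon$. In each mode, the diagonal coefficient exceeds the pairing amplitude by at least $c(1+p^2)$. Therefore $H_2$ has a unique gapped ground state $\Omega_2$, of energy $E_2$. Moreover, $K=\mathcal N+T$ obeys $K+1\le C(H_2-E_2+1)$.

On the subspace $\mathcal N\le\vartheta N$, with $\vartheta$ small and $N$ large, we have $\Phi=0$ and

$$
\pm\mathcal R\le C\sqrt\vartheta\,(K+1). \tag{B1}
$$

To see this, note that the quartic terms are bounded by $C\mathcal NK/N$, using $\delta\le C(1-\partial^2)$. The cubic terms are then bounded by $C\sqrt\vartheta K$, using Cauchy-Schwarz. Depletion changes the quadratic interaction coefficients by $O(\vartheta)$. The pairing sums that they multiply are bounded by $C(K+1)$, because $\sum_p(1+p^2)^{-1}$ converges. Truncating $\Omega_2$ to this subspace, and letting $\vartheta\to0$, gives $E\le\gamma(N-1)/2+E_2+o(1)$.

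For the lower bound, we split a state using two smooth functions of $\mathcal N/\vartheta N$ whose squares sum to one. The first is supported on $\mathcal N\le\vartheta N$, and the second on $\mathcal N\ge\vartheta N/2$. Both $T$ and $\Phi(M)$ commute with $\mathcal N$, and the interaction changes $\mathcal N$ by at most two. The localization error is therefore at most $C(\vartheta N)^{-2}\langle N+T\rangle$, where $T\le C(H_\Phi+N)$.

For one fixed small $\vartheta$, Eqs. (A1) and (B1) now give

$$
H_\Phi-\gamma N/2\ge c\,\mathcal N-C. \tag{B2}
$$

In particular, $E=\gamma N/2+O(1)$.

Next we split $\Omega$ into pieces $\Omega_<$ and $\Omega_>$, with $\vartheta$ arbitrarily small. Applying Eq. (B1) to the first piece and Eq. (B2) to the second, and comparing with the upper bound on $E$, we find

$$
\langle\Omega_<|H_2-E_2|\Omega_<\rangle+\langle\Omega_>|\mathcal N+1|\Omega_>\rangle\le C\sqrt\vartheta+o(1).
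$$

The gap of $H_2$ then implies $\|(\mathcal N+1)^{1/2}(\Omega-\Omega_2)\|\to0$, for a suitable choice of phase.

The operator $\hat\varphi_k$ obeys $\hat\varphi_k^\dagger\hat\varphi_k\le C(\mathcal N+1)$. On states with finitely many excitations, it tends to $-\frac12(b_p+b_{-p}^\dagger)$. Its second moment therefore converges to

$$
\frac14\left[\frac{(2\epsilon p^2+1-2\epsilon)+(1-2\eta)}{(2\epsilon p^2+1-2\epsilon)-(1-2\eta)}\right]^{1/2},
$$

which is Eq. (7). We also learn that the overlap of $\Omega$ with the uniform all-$a$ state tends to $|\langle0|\Omega_2\rangle|>0$.

## Appendix C: Estimates along a path of product states

*Variance.* For even $j$, let $\Psi_j$ be the normalized projection of $\Psi$ onto $N_b=j$. Given the labels, the positions in this state are independent. They have densities $p_b\propto u$ for $b$ atoms and $p_a\propto1-u$ for $a$ atoms. Let $\ell_j$ be the mean of $f_j=\log(\Omega/\Psi_j)$ in this state.

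We apply Eq. (21) to $\Psi_j+\Psi_{j+2}$. The left side is at most $CN$, uniformly in $j$, and the constants in this paragraph depend on $\chi$ only through $p_a$ and $p_b$. The gradient term bounds the mean of $\sum_i(\partial_if_j)^2$ by $CN$. The Poincaré inequality for independent variables then gives $\mathrm{Var}f_j\le CN$. The flip term has total weight

$$
\frac{\Lambda(1-2\eta)}{2N}\sqrt{(j+1)(j+2)(N-j)(N-j-1)}\int p_ap_b\,\mathrm dy\ge c\,\frac{(j+2)(N-j)}N .
$$

Hence the mean change of $f$ in a flip at contact is at most $CN/\sqrt{(j+2)(N-j)}$ in magnitude. To compare this with $\ell_{j+2}-\ell_j$, we must move the two atoms from contact to independent positions. The trace and Poincaré inequalities bound the cost by their root-mean-square gradients. By symmetry, these are at most $C\sqrt{N/(j+2)}$ for $b$ atoms and $C\sqrt{N/(N-j)}$ for $a$ atoms. Altogether,

$$
|\ell_{j+2}-\ell_j|\le C\Big[\sqrt{N/(j+2)}+\sqrt{N/(N-j)}\Big]. \tag{C1}
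$$

On the sector $N_b=j$ we have $f=f_j-\frac12\log P_j$, where $P_j$ is a binomial distribution conditioned on even $j$. Let $j_0$ be the even integer nearest its mean. Summing Eq. (C1) gives $|\ell_j-\ell_{j_0}|\le C|j-j_0|$, so $\ell_j$ has variance $O(N)$. Since $\sum_jP_j\log^2P_j=O(\log^2N)$, Eq. (23) follows.

*Starting value.* For constant $\chi=\chi_0$, both $p_a$ and $p_b$ are uniform, so the constant in Eq. (C1) is independent of $\chi_0$. In the state $\Psi_0$, the mean of $\mathrm e^{f_0}$ is $\langle\Psi_0|\Omega\rangle\ge c$, by Appendix B. The mean of $\mathrm e^{2f_0}$ is at most one. By the Paley-Zygmund inequality, $f_0\ge-C$ with probability at least $c^2/4$. As $\mathrm{Var}f_0\le CN$, this forces $\ell_0\ge-C\sqrt N$.

Summing Eq. (C1) now gives $\ell_j\ge-C\sqrt N-C\sqrt{jN}$. Finally, $J\ge\sum_jP_j\ell_j$, and the mean of $j$ is $O(N\chi_0^2)$. This proves Eq. (25).

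*Derivative.* Let $\tilde f=f-J$, and define

$$
v_i=\dot u(y_i)\Big[\frac{\beta_i}{u(y_i)}-\frac{1-\beta_i}{1-u(y_i)}\Big].
$$

Differentiating $J$, and using $\mathbb E\,\partial_s\log\Psi=0$, gives $\dot J=N\,\mathbb E[v_1\tilde f]$. To relate this one-atom quantity to pair flips, we introduce

$$
r_{12}=\Lambda\,\delta_w(y_1-y_2)\,\dot u(y_1)\Big[\frac{\beta_1\beta_2}{u(y_1)u(y_2)}-\frac{(1-\beta_1)(1-\beta_2)}{(1-u(y_1))(1-u(y_2))}\Big],
$$

with $\delta_w$ even. The labels $aa$ and $bb$ impose the same parity on the remaining atoms, and the parity normalizations for $N$ and $N-2$ atoms agree up to exponentially small terms. Moving atom 2 to $y_1$, using the gradient bound in Eq. (22), therefore gives

$$
\mathbb E[r_{12}\tilde f]=\frac1\Lambda\int\dot u\,\Delta\,\mathrm dy+O(\sqrt w)+o(1). \tag{C2}
$$

Under the product measure without the parity condition, averaging $r_{12}$ over atom 2 gives exactly $v_1$. Averaging over atom 1 gives $v_2+z_2$, where $z_2=O(w)$ has zero mean. We thus have the Hoeffding decomposition [20]

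$$
r_{12}=v_1+v_2+z_2+r^0_{12},
$$

where $r^0_{12}$ averages to zero over either atom. By orthogonality, the mean squares of $\sum_iz_i$ and $\sum_{i\ne j}r^0_{ij}$ are $O(w^2N)$ and $O(N^2/w)$, respectively. Imposing even parity increases these by at most a constant factor.

Symmetry of $f$, Cauchy-Schwarz and Eq. (23) now give $\mathbb E[z_2\tilde f]=O(w)$ and $\mathbb E[r^0_{12}\tilde f]=O((Nw)^{-1/2})$. Taking $w=N^{-1/2}$, we obtain $\mathbb E[r_{12}\tilde f]=2\,\mathbb E[v_1\tilde f]+o(1)$. Combined with Eq. (C2), this proves Eq. (24).

## Appendix D: Large-ring limit

We show that, for any small $\delta>0$, we have $\mathcal A\ge s_{\rm b}/2-\delta$ once $\Lambda$ is large. All fields here take values in $[0,\pi]$.

First, $s_{\rm b}(\lambda)$ is nondecreasing and left-continuous. Monotonicity is clear from Eq. (28). For continuity, take radial minimizers for $\lambda_j\uparrow\lambda$ and dilate them to unit $L^2$ norm, which leaves $D$ unchanged. Write $V=\frac12(\lambda^2-1)Y^2-Q(Y)$, with $|Q|\le CY^4$. Bounded sets of radial $H^1(\mathbb R^2)$ functions are precompact in $L^4$, so a weak limit $Y$ obeys $\int Q(Y)\ge\frac12(\lambda^2-1)$ and $\|Y\|\le1$. It is thus admissible in Eq. (28), giving $s_{\rm b}(\lambda)\le\liminf s_{\rm b}(\lambda_j)$.

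Choose $\lambda'<\lambda$ with $s_{\rm b}(\lambda')>s_{\rm b}-\delta/2$, and use the identity

$$
V_\lambda=\frac{\lambda^2}{\lambda'^2}V_{\lambda'}+\Big(\frac{\lambda^2}{\lambda'^2}-1\Big)(1-\cos Y).
$$

On the plane, $D[Y]\le s_{\rm b}-\delta/2$ implies $\int V_{\lambda'}(Y)\ge0$. Hence $P[Y]\ge2c\|Y\|^2$ for some $c>0$. Fix a number $K_0>s_{\rm b}/c$.

Now let $Y$ be a field on the cylinder, with $D\le s_{\rm b}-\delta$ and $\|Y\|^2\le K_0$. Some strip of width 2 in $y$ contains at most a fraction $2/\Lambda$ of $\|Y\|^2$. Cutting $Y$ off linearly within this strip produces a field on the plane. The cut raises $\|\nabla Y\|$ by at most $\sqrt{2K_0/\Lambda}$, and changes $P$ and $\|Y\|^2$ by at most $C\|Y\|^2/\Lambda$. For large $\Lambda$ we therefore have, on the cylinder,

$$
D\le s_{\rm b}-\delta\ \text{ and }\ \|Y\|^2\le K_0\quad\Longrightarrow\quad P\ge c\|Y\|^2. \tag{D1}
$$

Suppose that a path of length less than $s_{\rm b}/2-\delta$ ends at a nonzero profile with $\mathcal E\le0$. Parametrize it by $\tau$ so that $\frac12\|\partial_\tau\chi\|^2=\mathcal E_++\iota$, with $\iota>0$ small. Form a continuous family of fields $Y(\tau,y)$ by following the path to an ever later point and then retracing it. Once the endpoint is reached, continue the family by waiting there for an ever longer time.

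Each member has action

$$
D+P\le2\int\sqrt{2(\mathcal E_++\iota)}\,\|\mathrm d\chi\|\le s_{\rm b}-\delta,
$$

since waiting adds no positive action. Along the family, $\|Y\|$ increases continuously from zero to infinity, and $P>0$ for the first nonzero members.

Whenever $P\ge0$, we have $D\le s_{\rm b}-\delta$. Equation (D1) thus prevents $P$ from reaching zero while $0<\|Y\|^2\le K_0$. At $\|Y\|^2=K_0$ it gives $D+P\ge cK_0>s_{\rm b}$, which contradicts the bound on the action. This completes the proof of Eq. (10).
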